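\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wn}{\operatorname{wn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\operatorname{int}}

\title{A short proof that the circle needs three witnessing maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vejnar's theorem that two continuous self-maps of the circle whose images cover it cannot form a topologically contractive family. Given such a family, we take as many disjoint arcs of a certain kind as possible and, by lifting them through the maps, find one more. The only tools are uniform continuity and the intermediate value theorem.
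\end{abstract}

\maketitle

\section{Introduction}

For a finite family $\F$ of continuous self-maps of a nonempty compact metric space $X$, let $\F^m$ denote the set of all compositions of $m$ members of $\F$, with $\F^0=\{\id_X\}$. The family is \emph{topologically contractive} if to each $\varepsilon>0$ there corresponds $m\ge1$ with
\begin{equation}\label{eq:contr}
\diam w(X)<\varepsilon\qquad\text{for all } w\in\F^m.
\end{equation}
By uniform continuity, the choice of a compatible metric plays no role here. If, in addition, the images of the members of $\F$ cover $X$, then $X$ is a \emph{topological fractal} and the members of $\F$ are \emph{witnessing maps}. The smallest possible number of witnessing maps is the \emph{witnessing number} $\wn(X)$.

These notions grew out of the work of Hutchinson~\cite{Hutchinson} and Hata~\cite{Hata} on self-similar sets; a general treatment is given in~\cite{BKNNS}. Karasov\'a and Vejnar~\cite{KV} obtained the bound $\wn(X)\le3$ for Peano continua with uncountably many local cut points, and asked whether it can be improved for the circle. Vejnar recently showed that it cannot.

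\begin{theorem}[{Vejnar \cite[Theorem 1.1]{Vejnar}}]\label{thm:main}
No two continuous self-maps $f,g$ of a simple closed curve $S$ with $f(S)\cup g(S)=S$ form a topologically contractive family.
\end{theorem}

The purpose of this note is to give a simpler proof. Since the statement is topological, we take $S=\mathbb R/\mathbb Z$ with the arc-length metric $d$ from now on.

\begin{corollary}[\cite{KV,Vejnar}]
We have $\wn(S)=3$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}, in which $f=g$ is allowed, gives $\wn(S)\ge3$. For $j=0,1,2$, the map $x\mapsto(j+2d(x,0))/3$ has Lipschitz constant $2/3$ and image $[j/3,(j+1)/3]$, so $\wn(S)\le3$.
\end{proof}

The proof in~\cite{Vejnar}, the only earlier one we know of, passes to the metric $\sup_w d(w(x),w(y))$, which goes back to~\cite{BKNNS}. It establishes four lemmas on covering numbers in that metric and deduces a uniform bound on their decrease under $f$. It then analyses the sets $f^m(S)$ near their limit point to find an arc violating the bound. We take three ideas from that proof: each map runs over its image twice; the size of a set should take all of its images $w(\,\cdot\,)$ into account; and a suitably placed arc $J$ with $f(J)\subsetneq J$ outweighs the bounded errors made in counting at a small scale.

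There are two simplifications. First, one exchange in a largest family of disjoint arcs replaces the change of metric, the covering numbers and the estimates on them. Second, the arc $J$ is written down directly: it is either $f(S)$ or an arc joining a point $u$ to $f(u)$. So we need no limit point, and we do not have to exclude maps that are constant on an arc. Section~\ref{sec:lifts} contains two observations about a single map, and Section~\ref{sec:main} contains the exchange.

\section{Halves and lifts}\label{sec:lifts}

By a \emph{closed arc} we mean a copy of $[0,1]$ in $S$, and by an \emph{open arc} the interior of a closed arc. In this section $h\colon S\to S$ is a continuous map whose image is a closed arc $C$. Fix $u,v\in S$ such that $h(u)$ and $h(v)$ are the two endpoints of $C$. We call the two components of $S\setminus\{u,v\}$ the \emph{halves} of $h$.

The first lemma is a standard fact of interval dynamics; compare \cite[Lemma~0]{LiYorke}.

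\begin{lemma}\label{lem:lift}
If $U\subseteq C$ is an open arc, then each half of $h$ contains an open arc $V$ with $h(V)=U$.
\end{lemma}

\begin{proof}
Identify both the closure of the half and $C$ with $[0,1]$, so that $h(0)=0$, $h(1)=1$ and $U=(a,b)$. Let $t$ be the first point of $[0,1]$ with $h(t)=b$, and let $s$ be the last point of $[0,t]$ with $h(s)=a$. By the intermediate value theorem, these points exist and $h$ maps $(s,t)$ onto $(a,b)$.
\end{proof}

We choose one such $V$ in each half and call it the \emph{lift} of $U$ to that half. Disjoint arcs have disjoint lifts.

\begin{lemma}\label{lem:arc}
Suppose that no closed arc $I$ satisfies $I\subseteq h(I)$. Then there is a closed arc $J$, disjoint from one of the halves of $h$, such that $h(J)\subsetneq J$.
\end{lemma}

\begin{proof}
A closed arc misses one of the halves as soon as its interior contains neither $u$ nor $v$. Thus if $u,v\notin\inte C$, we can take $J=C$.

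Otherwise we may assume that $u\in\inte C$. Identify $C$ with $[0,1]$ so that $h(u)=0$ and $h(v)=1$. Then $0<u<1$, and we put $J=[0,u]$. The set $h(J)\subseteq C$ is compact, connected and contains $0$, so $h(J)=[0,c]$ for some $c\ge0$. The hypothesis forces $c<u$. Hence $h(J)\subsetneq J$, and $v\notin J$ because $h(v)=1>c$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\F=\{f,g\}$ is topologically contractive and that $A=f(S)$ and $B=g(S)$ cover $S$. If $h\in\F$ and $I\subseteq h(I)$, then $I\subseteq h^m(S)$ for all $m$, so $I$ has at most one point. In particular, the compact connected sets $A$ and $B$ are different from $S$. Each contains the nonempty open complement of the other, so both are closed arcs. By Lemma~\ref{lem:arc}, we can name the halves of $f$ as $H_1,H_2$ and find a closed arc $J$ such that
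\[
J\cap H_2=\emptyset,\qquad K:=f(J)\subsetneq J.
\]

Choose seven disjoint open arcs in $J\setminus K$, and let $\varepsilon>0$ be the least of their diameters. Call an open arc $U$ \emph{large} if
\[
\diam w(U)\ge\varepsilon\qquad\text{for some } w\in\bigcup_{k\ge0}\F^k.
\]
The seven arcs are large, as $w=\id_S$ shows. A lift of a large arc through $h\in\F$ is large, as we see on replacing $w$ by $w\circ h$.

If $m$ is as in \eqref{eq:contr}, then a composition of $m$ or more maps has image of diameter less than $\varepsilon$. So only finitely many maps $w$ can make an arc large. They are uniformly continuous, and hence the lengths of large arcs are bounded away from zero. We can therefore choose a family $\cU$ of pairwise disjoint large arcs with the greatest possible number of members, say $n$.

Let $\cA$ and $\cB$ consist of the members of $\cU$ contained in $A$ and in $B$, respectively. At most two members of $\cU$ contain an endpoint of $A$, and every other member lies in $A$ or in $S\setminus A\subseteq B$. Thus $|\cA|+|\cB|\ge n-2$. Lifting $\cB$ to both halves of $g$ gives $2|\cB|$ disjoint large arcs, so $2|\cB|\le n$. Consequently,
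\begin{equation}\label{eq:A}
2|\cA|\ge n-4.
\end{equation}

Now form a new family of large arcs, taking lifts through $f$. It consists of
\begin{enumerate}
\item[(a)] the lifts to $H_2$ of all members of $\cA$;
\item[(b)] the lifts to $H_1$ of the members of $\cA$ disjoint from $K$;
\item[(c)] the members of $\cA$ contained in $K$, left where they are;
\item[(d)] the seven arcs chosen above.
\end{enumerate}
An arc in (b) misses $J$, because its image misses $f(J)$. The four groups therefore lie in the four disjoint sets
\[
H_2,\qquad H_1\setminus J,\qquad K,\qquad J\setminus K,
\]
and so all the arcs listed are pairwise disjoint. A member of $\cA$ used in neither (b) nor (c) contains a boundary point of $K$. Since $K$ is a closed arc or a point, there are at most two such members. By \eqref{eq:A}, the new family has at least
\[
|\cA|+(|\cA|-2)+7\ge n+1
\]
members, contrary to the choice of $n$.
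\end{proof}

\section{Questions}

Our count relies on the fact that an arc has only two boundary points, and it gives no information about spheres of higher dimension. Their witnessing numbers are the subject of \cite[Question~29]{KV}. Even the following is left open in~\cite{Vejnar}.

\begin{question}
Can a sphere of dimension at least two have witnessing number two?
\end{question}

\end{document}
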